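\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\psw}{\pi^{\swarrow}_{\lambda}}

\title{Cluster structures in Schubert varieties by rotating plabic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Serhiyenko, Sherman-Bennett and
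Williams that target-labeled plabic graphs are seeds for cluster structures on
open Schubert and skew Schubert varieties. For each box of a Young diagram, we
rotate one piece of a plabic graph by one step. The resulting graphs show both
that the cluster variables generate the coordinate ring and that they are
regular. The proof uses the Laurent phenomenon, basic facts about plabic graphs,
and Gaussian elimination. It uses no representation theory, computes no quiver,
and does not assume Scott's theorem for the Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove by elementary means that the coordinate
ring of the cone over an open Schubert variety in the Grassmannian is a cluster
algebra, with seeds given by plabic graphs. In this section we fix notation,
state the result and its extension to skew Schubert varieties, and outline the
argument. The facts about cluster algebras and plabic graphs that we take from
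the literature are stated in Section~\ref{sec:background}.

\emph{Cluster algebras} are due to Fomin and Zelevinsky \cite{FZ1}, and
\emph{plabic graphs} to Postnikov \cite{Postnikov}. Scott \cite{Scott} combined
the two to obtain a cluster structure on the Grassmannian, and Muller and Speyer
\cite{MS} formulated the expected generalization to open positroid varieties.
Serhiyenko, Sherman-Bennett and Williams \cite{SSW1,SSW2} settled the Schubert
case. They start from a cluster structure that Leclerc \cite{Leclerc} obtained
from modules over the preprojective algebra, and they match one of its seeds
with a plabic graph by working out the modules and the morphisms between them.

Several more general theorems are now known. Galashin and Lam \cite{GL} treated
all open positroid varieties, again using Leclerc's work, and Fraser and
Sherman-Bennett \cite{FS} extended their theorem to relabeled graphs. There are
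also cluster structures on braid varieties, built from weaves \cite{CGGLSS} or
from three-dimensional plabic graphs \cite{GLSS}; see \cite{CLSW} for the passage
from plabic graphs to weaves. We do not recover these generalizations. Our point
is that the theorems of \cite{SSW1,SSW2} need none of this machinery.

\subsection{Notation for the flag variety}

Write $[a,b]=\{a,a+1,\dots,b\}$ and $[a]=[1,a]$. Let $B$, $B^+$ and $N$ be the
groups of lower triangular, upper triangular and upper unitriangular matrices in
$\GL_n(\C)$. We regard $y\in S_n$ as the matrix with $ye_i=e_{y(i)}$. An
\emph{inversion} of $y$ is a pair $(a,b)$ with $a<b$ and $y(a)>y(b)$, and
$\ell(y)$ counts the inversions. The longest permutation is $w_0$. In the flag
variety $B\backslash\GL_n$ we put
\[
C_w=B\backslash BwB,\qquad C^v=B\backslash BvB^+,\qquad \R_{v,w}=C^v\cap C_w .
\]
A product $w=xv$ is \emph{length-additive} if $\ell(w)=\ell(x)+\ell(v)$, or
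equivalently if $x$ and $v^{-1}$ have no inversion in common.

\subsection{Notation for the Grassmannian}

Fix $1\le k<n$. Points of $Gr_{k,n}$ are row spans of $k\times n$ matrices, and
the Pl\"ucker coordinate $\Delta_J$ is the maximal minor in the columns $J$,
taken in increasing order. The \emph{cone} $\widehat Y$ over a subvariety $Y$
consists of the nonzero vectors of $\bigwedge^k\C^n$ lying over $Y$. The
projection $\pi_k$ sends $Bg$ to the span of the first $k$ rows of $g$.

Let $W^K_{\max}$ be the set of longest representatives of the cosets
$(S_k\times S_{n-k})v$. Thus $v\in W^K_{\max}$ means that $v^{-1}$ decreases on
$[k]$ and on $[k+1,n]$. For such a $v$ and a length-additive product $w=xv$, the
variety $\pi_k(\R_{v,w})$ is called an \emph{open skew Schubert variety}.

Let $\lambda$ be a Young diagram in the $k\times(n-k)$ rectangle. Its southeast
border is a path from the northeast to the southwest corner of the rectangle,
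whose steps we number $1,\dots,n$. Let $I_\lambda$ be the set of vertical steps,
and let $v\in W^K_{\max}$ satisfy $v^{-1}[k]=I_\lambda$. The \emph{Schubert
cell}, the \emph{open Schubert variety} and the \emph{Schubert variety} of
$\lambda$ are
\[
\Omega_\lambda=\pi_k(C^v),\qquad X^\circ_\lambda=\pi_k(\R_{v,w_0}),\qquad
X_\lambda=\overline{\Omega_\lambda}.
\]

\subsection{The main result}

Let $\psw$ be the permutation that lists the horizontal steps of the path in
increasing order, followed by the vertical steps in increasing order. Color its
fixed points black in $[n-k]$ and white elsewhere.

For a reduced plabic graph $G$, let $\Sigma_G$ be the dual quiver of $G$ with
$\Delta_J$ placed at the face whose target label is $J$. For a seed $\Sigma$,
let $\A^+(\Sigma)$ be the $\C$-algebra generated by all cluster and frozen
variables. The cluster algebra $\A(\Sigma)$ is obtained from it by inverting the
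frozen variables.

\begin{theorem}\label{thm:main}
Let $G$ be a reduced plabic graph with decorated trip permutation $\psw$. Then
$\Sigma_G$ is a seed in the function field of $\widehat{X^\circ_\lambda}$, and
\[
\C[\widehat{X^\circ_\lambda}]=\A(\Sigma_G).
\]
Moreover, $\C[\widehat{\Omega_\lambda}]=\A^+(\Sigma_G)[\Delta_{I_\lambda}^{-1}]$.
\end{theorem}

The first equality has the following generalization.

\begin{theorem}\label{thm:main2}
Let $v\in W^K_{\max}$ and let $w=xv$ be length-additive. Let $G$ be a reduced
plabic graph with trip permutation $x^{-1}$, whose lollipops are white in $[k]$
and black elsewhere. Form $\Sigma_{v^{-1}(G)}$ from $\Sigma_G$ by replacing each
$\Delta_J$ with $\Delta_{v^{-1}(J)}$. Then $\Sigma_{v^{-1}(G)}$ is a seed in the
function field of the cone over $\pi_k(\R_{v,w})$, and
\[
\C[\widehat{\pi_k(\R_{v,w})}]=\A(\Sigma_{v^{-1}(G)}).
\]
\end{theorem}

\begin{remark}\label{rem:closed}
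Apart from the extra assertion about $\Omega_\lambda$, these are the two main
theorems of \cite{SSW1} in the form given in the full paper \cite{SSW2}. The
2018 preprint of \cite{SSW1} words them for the closed varieties and for $\A^+$,
and in that form they are false. For $\lambda=(2,1)$ in $Gr_{2,4}$, the seed
consists of the frozen variables
$\Delta_{13},\Delta_{14},\Delta_{23},\Delta_{34}$, and
$\Delta_{24}=\Delta_{14}\Delta_{23}/\Delta_{13}$ is not a polynomial in them.
Proposition~\ref{prop:closed} shows that the closed form of
Theorem~\ref{thm:main} holds exactly when $\lambda$ is a rectangle.
\end{remark}

\subsection{Outline of the proof}

The first step (Section~\ref{sec:rotation}) is to build a plabic graph
$G_\lambda$ by adding one bridge for each box of $\lambda$. Its face labels index
minors of a generic matrix $Z$. Each box is the corner of a rectangle in
$\lambda$, and we may begin the construction with this rectangle. The trip
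permutation of a rectangle is a cyclic shift, so we are free to rotate its graph
before adding the other bridges. The rotation creates the label of the entry of
$Z$ in the chosen box, and it destroys the label of the preceding box on the
same diagonal.

The second step (Section~\ref{sec:polynomial}) identifies the cluster algebra
with a localization of the polynomial ring on the boxes of $\lambda$. The labels
we created show that it contains the generators of this ring. The labels we
destroyed show, by the Laurent phenomenon, that no mutable variable of
$G_\lambda$ can divide the denominator of a cluster variable.

The third step (Section~\ref{sec:coordinates}) shows by Gaussian elimination that
this ring is the coordinate ring of the cone over the open skew Schubert variety.
Section~\ref{sec:proofs} compares signs and concludes.

Several ideas are borrowed. The bridge graph and its labels, which form the
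\emph{rectangles seed}, appear in \cite{SSW1,SSW2}, following Karpman
\cite{Karpman}. So does the plan of deducing Theorem~\ref{thm:main} from
Theorem~\ref{thm:main2}. Fomin, Williams and Zelevinsky \cite[Section~6.7]{FWZ}
use cyclic shifts and smaller Grassmannians to produce Pl\"ucker coordinates as
cluster variables, and Rietsch and Williams \cite{RW} observe that the rectangles
seed of $\lambda$ is a restriction of that of the Grassmannian. The comparison
of denominators is a variant of an argument of Geiss, Leclerc and Schr\"oer
\cite[Theorem~1.4]{GLS13}, who also constructed cluster structures on Schubert
cells by representation theory \cite{GLS11}. The factorization in the third step
is standard; compare \cite{KL,Leclerc}. The simplification here is that rotating
inside $G_\lambda$ gives both inclusions at once, so that the quiver of
$G_\lambda$ is never needed.

\section{Background on cluster structures and plabic graphs}\label{sec:background}

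\subsection{Background on cluster structures}

A \emph{seed} in a field $\F\supset\C$ is a quiver without loops or $2$-cycles
whose vertices carry algebraically independent generators $y_q$ of $\F$. Some
vertices are \emph{mutable} and the others are \emph{frozen}. \emph{Mutation} at
a mutable vertex $q$ replaces $y_q$ by
\[
y_q'=\Big(\prod_{q\to r}y_r+\prod_{s\to q}y_s\Big)\Big/y_q .
\]
It also adds an arrow $s\to r$ for each path $s\to q\to r$, reverses the arrows
at $q$, and cancels $2$-cycles. Arrows between frozen vertices are ignored. The
\emph{cluster variables} are the mutable variables of all seeds reached by
mutations. The algebras $\A^+(\Sigma)$ and $\A(\Sigma)$ do not change if we
mutate $\Sigma$ or reverse all of its arrows.

\begin{theorem}[Laurent phenomenon {\cite[Theorem~3.1]{FZ1},
\cite[Proposition~11.2]{FZ2}}]\label{thm:laurent}
Every cluster variable is a polynomial in the variables of any given seed,
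divided by a monomial in the mutable variables of that seed.
\end{theorem}

\subsection{Background on plabic graphs}

We follow \cite{Postnikov}; see also \cite[Chapter~7]{FWZ}. A \emph{plabic graph}
is a graph embedded in a disk, with black and white internal vertices and with
boundary vertices $1,\dots,n$ in clockwise order. Each boundary vertex lies on a
single edge, its \emph{leg}. An internal leaf at the end of a leg is a
\emph{lollipop}. We allow no other internal leaves and no components disjoint
from the boundary. We insert vertices of degree two as needed so that adjacent
internal vertices have different colors.

The \emph{square move} switches the colors around a quadrilateral face whose
vertices are trivalent. The other \emph{moves} insert or remove vertices of
degree two, merging or splitting vertices of the same color. A graph is
\emph{reduced} if no sequence of moves produces a face bounded by two parallel
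edges. This property is unaffected by rotating or reflecting the graph, and by
inserting or deleting a boundary vertex with a lollipop.

Let $G$ be reduced. The \emph{trip} from a boundary vertex $i$ turns maximally
right at black vertices and maximally left at white ones, and ends at a boundary
vertex $\pi_G(i)$. The fixed points of the \emph{trip permutation} $\pi_G$ are
the lollipops, and we \emph{decorate} them with their colors. The \emph{(target)
label} of a face consists of the white lollipops together with the endpoints of
those trips $i\to j$, $i\ne j$, that have the face on their left.

The \emph{dual quiver} has a vertex for each face, frozen if the face meets the
boundary. An arrow crosses each internal edge with the white endpoint on its
left, and $2$-cycles are cancelled.

\begin{theorem}[{\cite[Theorem~13.4]{Postnikov}; see \cite[Section~6]{OPS} and
\cite[Chapter~7]{FWZ} for the labels and the quiver}]\label{thm:moves}
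Any two reduced plabic graphs with the same decorated trip permutation are
related by moves. Only square moves affect the labels or the quiver. A square
move mutates the quiver at an internal face and changes only the label of that
face. This label changes from $Sac$ to $Sbd$, and the four adjacent faces are
labeled in order by $Sab$, $Sbc$, $Scd$, $Sda$, for some set $S$ and some
cyclically ordered $a,b,c,d\notin S$. Here $Sab=S\cup\{a,b\}$.
\end{theorem}

The exchange relation of a square move is therefore the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sbc}\Delta_{Sda}.
\end{equation}

To \emph{add a bridge} at $p\in[n-1]$, put a white vertex on the leg at $p$ and a
black vertex on the leg at $p+1$, and join them by an edge running along the
boundary. If one of these legs ends in a lollipop of the required color, use the
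lollipop itself as the endpoint of the bridge.

\begin{proposition}[a special case of {\cite[Proposition~2.5]{Karpman}}]
\label{prop:bridge}
Let $G$ be reduced. Suppose that $\pi_G(p)<p$ or $p$ has a white lollipop, and
that $\pi_G(p+1)>p+1$ or $p+1$ has a black lollipop. Then adding a bridge at $p$
gives a reduced graph, whose trip permutation is $\pi_G$ with the values at $p$
and $p+1$ exchanged.
\end{proposition}

\section{Bridges and rotations}\label{sec:rotation}

We give the box in row $i$ and column $j$ the name $(a,b)=(k+1-i,\,k+j)$. A Young
diagram is then a subset of $[k]\times[k+1,n]$ that contains, along with each box
$(a,b)$, the rectangle $[a,k]\times[k+1,b]$. The box $(a,b)$ lies on the
\emph{diagonal} $p=a+b-k-1\in[n-1]$, and the next box on this diagonal is
$(a-1,b+1)$.

The permutations that increase on $[k]$ and on $[k+1,n]$ correspond to Young
diagrams by taking inversion sets. The one with inversion set $\lambda$ is
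\[
x_\lambda(a)=a+\#\{b:(a,b)\in\lambda\}\quad(a\le k),\qquad
x_\lambda(b)=b-\#\{a:(a,b)\in\lambda\}\quad(b>k).
\]
If $\lambda$ is obtained from a diagram $\mu$ by adding a box $(a,b)$ on diagonal
$p$, these formulas give
\begin{equation}\label{eq:addbox}
x_\mu^{-1}(p)=a,\qquad x_\mu^{-1}(p+1)=b,
\end{equation}
and $x_\lambda^{-1}$ is $x_\mu^{-1}$ with these two values exchanged.

\begin{definition}
A \emph{$\lambda$-graph} is a reduced plabic graph with trip permutation
$x_\lambda^{-1}$ whose lollipops are white in $[k]$ and black elsewhere. For a box
$(a,b)$ on diagonal $p$, let
\[
J_{a,b}=[a-1]\cup[p+1,b].
\]
For $p\in[n]$, let $L_p(\lambda)=J_{a,b}$ if $(a,b)$ is the last box of $\lambda$
on diagonal $p$, and let $L_p(\lambda)=[k]$ if $\lambda$ has no box on diagonal
$p$. In particular $L_n(\lambda)=[k]$.
\end{definition}

The least element of $[n]\setminus J_{a,b}$ is $a$, and the greatest element of
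$J_{a,b}$ is $b$. So these sets differ from one another and from $[k]$.

\begin{lemma}\label{lem:extend}
Let $\mu\subseteq\lambda$ be Young diagrams.
\begin{enumerate}
\item In every $\lambda$-graph, the face along the boundary arc from $p$ to $p+1$
\textup{(}modulo $n$\textup{)} has label $L_p(\lambda)$.
\item Every $\mu$-graph extends to a $\lambda$-graph in which the old faces keep
their labels, and there is one new face, labeled $J_{a,b}$, for each
$(a,b)\in\lambda\setminus\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\emptyset$-graph consists of lollipops and has one face, labeled $[k]$. We
prove both statements by adding one box at a time. So let
$\lambda\setminus\mu$ be a single box $(a,b)$, on diagonal $p$, and let $G$ be a
$\mu$-graph satisfying (1). We have $a\le p$ and $b\ge p+1$. By
\eqref{eq:addbox} and Proposition~\ref{prop:bridge}, adding a bridge at $p$ turns
$G$ into a $\lambda$-graph.

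The bridge cuts a new face off the face labeled $L_p(\mu)$; see
Figure~\ref{fig:bridge}. It reroutes only the initial segments of the trips
ending at $a$ and $b$, and the old faces keep their labels. These two trips run
along the bridge in opposite directions. The new face is on the left of the trip
ending at $b$ and on the right of the trip ending at $a$. Its label is therefore
$L_p(\mu)$ with $a$ replaced by $b$. Now
\[
L_p(\mu)=[a]\cup[p+1,b-1],
\]
because the right side is $[k]$ if $a=k$ or $b=k+1$, and is $J_{a+1,b-1}$
otherwise. So the new label is $J_{a,b}$. This proves (2), and it proves (1) for
one $\lambda$-graph. By Theorem~\ref{thm:moves}, (1) then holds for all
$\lambda$-graphs.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (-1,1.2)--(4,1.2);
\draw[thick] (0,1.2)--(0,-1.1) (3,1.2)--(3,-1.1) (0,0)--(3,0);
\draw[fill=white,thick] (0,0) circle (0.11);
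\fill (3,0) circle (0.11);
\node[above] at (0,1.2) {$p$};
\node[above] at (3,1.2) {$p+1$};
\node at (1.5,0.6) {$J_{a,b}$};
\node at (1.5,-0.6) {$L_p(\mu)$};
\end{tikzpicture}
\caption{The bridge for the box $(a,b)$. The trip from $p$ crosses it from left
to right and ends at $b$. The trip from $p+1$ crosses it from right to left and
ends at $a$.}
\label{fig:bridge}
\end{figure}

Starting from $\mu=\emptyset$, we obtain a $\lambda$-graph $G_\lambda$ with
$|\lambda|+1$ faces, labeled by $[k]$ and the sets $J_{a,b}$ for
$(a,b)\in\lambda$. By part (1), the labels of its internal faces are the sets
$J_{a+1,b-1}$ for which both $(a+1,b-1)$ and $(a,b)$ lie in $\lambda$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:rotate}
For each $(a,b)\in\lambda$ there is a $\lambda$-graph $H_{a,b}$ such that
\begin{enumerate}
\item $([k]\setminus\{a\})\cup\{b\}$ is a label of $H_{a,b}$;
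\item if $(a+1,b-1)\in\lambda$, then $J_{a+1,b-1}$ is not a label of $H_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=[a,k]\times[k+1,b]$. Let $\rho$ be the cycle with $\rho(a)=b$ and
$\rho(c)=c-1$ for $a<c\le b$. Then $x_\mu=\rho^{k+1-a}$, and $G_\mu$ has lollipops
exactly outside $[a,b]$. Delete them, rotate the rest of the graph so that the leg
at $c$ becomes the leg at $\rho(c)$, and put the lollipops back. The new trip
permutation is $\rho x_\mu^{-1}\rho^{-1}=x_\mu^{-1}$, so the result is again a
$\mu$-graph. Extend it to a $\lambda$-graph $H_{a,b}$ by Lemma~\ref{lem:extend}.
The labels of $H_{a,b}$ are the sets $\rho(J)$ for $J$ a label of $G_\mu$, and the
sets $J_{c,d}$ for $(c,d)\in\lambda\setminus\mu$.

(1) The set $[a]\cup[a+2,k+1]$ is a label of $G_\mu$, since it equals
$J_{a+1,k+1}$ if $a<k$ and $[k]$ if $a=k$. Its image under $\rho$ is
$([k]\setminus\{a\})\cup\{b\}$.

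(2) Here $a<k$ and $b>k+1$, so $(a+1,b-1)\in\mu$. We only have to rule out
$J_{a+1,b-1}=\rho(J)$ for a label $J$ of $G_\mu$. The set $J_{a+1,b-1}$ omits $b$
and contains $b-1$ and $a$. So $J$ would omit $a$ and contain $b$ and $a+1$. The
only label of $G_\mu$ that omits $a$ and contains $b$ is
$J_{a,b}=[a-1]\cup[a+b-k,b]$, and it does not contain $a+1$.
\end{proof}

\begin{example}
Let $k=3$, $n=7$ and $\lambda=(4,3,2)$. The labels of $G_\lambda$ are $123$ and
the sets on the left below. For $(a,b)=(2,6)$, the cycle $\rho$ sends
$2,3,4,5,6$ to $6,2,3,4,5$. The labels of $H_{2,6}$ are $\rho(123)=126$ and the
sets on the right.
\[
\begin{array}{cccc}
124&\mathbf{125}&126&127\\ 134&145&156\\ 234&345
\end{array}
\qquad\qquad
\begin{array}{cccc}
\mathbf{136}&146&156&127\\ 123&134&145\\ 234&345
\end{array}
\]
The label $136$ has appeared, and $J_{3,5}=125$ has disappeared.
\end{example}

\section{A cluster structure on a polynomial ring}\label{sec:polynomial}

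Let $t$ be an indeterminate, and let $Z=(z_{ab})$ be a matrix of indeterminates
with rows indexed by $[k]$ and columns by $[k+1,n]$. For a $k$-element set
$J\subseteq[n]$, put
\[
P_J=t\,\Delta_J([\,\Id\mid Z\,]),\qquad
\supp J=([k]\setminus J)\times(J\setminus[k]).
\]
Then $P_J$ is $\pm t$ times the determinant of the square submatrix of $Z$
occupying $\supp J$. In particular
\begin{equation}\label{eq:entries}
P_{[k]}=t,\qquad P_{([k]\setminus\{a\})\cup\{b\}}=\pm t z_{ab}.
\end{equation}
Let $\OO_\lambda=\C[t^{\pm1}][z_{ab}:(a,b)\in\lambda]$, let $\F_\lambda$ be its
field of fractions, and let $D_\lambda=\prod_{p=1}^n P_{L_p(\lambda)}$. For a
$\lambda$-graph $G$, let $\Sigma^P_G$ be the dual quiver with $P_J$ placed at the
face labeled $J$.

\begin{theorem}\label{thm:polynomial}
Let $G$ be a $\lambda$-graph. Then $\supp J\subseteq\lambda$ for every label $J$
of $G$, and $\Sigma^P_G$ is a seed in $\F_\lambda$. Furthermore
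\[
\A^+(\Sigma^P_G)[t^{-1}]=\OO_\lambda,\qquad
\A(\Sigma^P_G)=\OO_\lambda[D_\lambda^{-1}].
\]
\end{theorem}

\begin{proof}
The $P_J$ are nonzero and satisfy \eqref{eq:plucker}. By
Theorem~\ref{thm:moves}, the field generated by the variables of $\Sigma^P_G$ is
thus the same for all $\lambda$-graphs $G$. Taking $G=G_\lambda$ shows that it
lies in $\F_\lambda$, since $\supp J_{a,b}\subseteq[a,k]\times[k+1,b]$. Taking
$G=H_{a,b}$ and using \eqref{eq:entries} shows that it is all of $\F_\lambda$.
A determinant involves each of its entries, so $\supp J\subseteq\lambda$ for all
labels $J$. The number of faces, $|\lambda|+1$, is the transcendence degree of
$\F_\lambda$, so each $\Sigma^P_G$ is a seed.

By Theorem~\ref{thm:moves} and \eqref{eq:plucker}, these seeds are related by
mutations. They therefore define a single algebra $\A^+$. By
Lemma~\ref{lem:rotate}(1) and \eqref{eq:entries}, we have
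$\OO_\lambda\subseteq\A^+[t^{-1}]$.

For the reverse inclusion, recall that a generic determinant is irreducible.
Hence the $P_J$ with $\emptyset\ne\supp J\subseteq\lambda$ are primes of the unique
factorization domain $\OO_\lambda$. No two are associate, because they involve
different sets of variables. Write a cluster variable as a fraction over
$\OO_\lambda$ in lowest terms, and suppose that a prime $f$ divides the
denominator. By Theorem~\ref{thm:laurent}, \emph{every} $\lambda$-graph has an
internal face whose variable is associate to $f$. Applied to $G_\lambda$, this
says that $f$ is associate to $P_{J_{a+1,b-1}}$ for some $(a,b)\in\lambda$.
Applied to $H_{a,b}$, it then contradicts Lemma~\ref{lem:rotate}(2). So all
cluster variables lie in $\OO_\lambda$, and $\A^+[t^{-1}]=\OO_\lambda$.

The frozen variables are the $P_{L_p(\lambda)}$, by Lemma~\ref{lem:extend}(1).
Inverting them gives the second equality.
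\end{proof}

\section{Coordinates on skew Schubert varieties}\label{sec:coordinates}

Let $v\in W^K_{\max}$, let $w=xv$ be length-additive, and put
\[
\nu=\{(a,b): a<b,\ v^{-1}(a)<v^{-1}(b)\}.
\]
This is a Young diagram, because $v^{-1}$ decreases on $[k]$ and on $[k+1,n]$.
By length-additivity all inversions of $x$ lie in $\nu$. Hence $x=x_\lambda$ for a
diagram $\lambda\subseteq\nu$, and the graphs in Theorem~\ref{thm:main2} are
exactly the $\lambda$-graphs. If $w=w_0$, then $\lambda=\nu$.

For a set $\alpha$ of boxes, let $\C^\alpha$ be the space of complex matrices $Z$
that vanish outside $\alpha$. Put
\[
u(Z)=\begin{pmatrix}\Id&Z\\0&\Id\end{pmatrix},\qquad
U_\lambda=\{Z\in\C^\lambda:\Delta_{L_p(\lambda)}([\,\Id\mid Z\,])\ne0
\text{ for all }p\}.
\]
For $y\in S_n$ let $N_y^+=N\cap yNy^{-1}$ and $N_y^-=N\cap yBy^{-1}$. The free
entries of $N_y^+$ are in the positions $(i,j)$ with $i<j$ and
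$y^{-1}(i)<y^{-1}(j)$. We use three standard forms of Gaussian elimination.
\begin{itemize}
\item Multiplication is an isomorphism from $B\times N$ onto the variety of
matrices whose leading principal minors are all nonzero.
\item Multiplication $N_y^-\times N_y^+\to N$ is an isomorphism of varieties.
\item $ByB^+=BN_y^+y$ and $ByB=BN_y^-y$.
\end{itemize}

\begin{lemma}\label{lem:minors}
A matrix $Z\in\C^\lambda$ lies in $U_\lambda$ if and only if $u(Z)x^{-1}\in BN$.
\end{lemma}

\begin{proof}
The $p$th leading principal minor of $u(Z)x^{-1}$ is the minor of $u(Z)$ with rows
$[p]$ and columns $x^{-1}[p]$. By \eqref{eq:addbox}, the set $x^{-1}[p]$ arises from
$[p]$ by replacing $a$ with $b$ for each box $(a,b)$ of $\lambda$ on diagonal $p$.
For every $c$, either row $c$ or column $c$ of $u(Z)$ is the $c$th unit vector.
Expanding along those $c\in[p]$ that were not replaced leaves, up to sign, the
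minor of $Z$ in the rows and columns of these boxes. This is
$\pm\Delta_{L_p(\lambda)}([\,\Id\mid Z\,])$, since $L_p(\lambda)$ arises from $[k]$
by the same replacements, as we saw in the proof of Lemma~\ref{lem:extend}.
\end{proof}

\begin{proposition}\label{prop:chart}
The set $\pi_k(C^v)$ consists of the row spans of the matrices
$[\,\Id\mid Z\,]v$ with $Z\in\C^\nu$. There is a regular map
$\varphi\colon U_\lambda\to\C^{\nu\setminus\lambda}$ such that $\pi_k(\R_{v,w})$
consists of the row spans of the matrices
\[
[\,\Id\mid Z+\varphi(Z)\,]\,v,\qquad Z\in U_\lambda .
\]
\end{proposition}

\begin{proof}
We have $N_v^+=u(\C^\nu)$, which gives the first assertion. Next,
\begin{equation}\label{eq:Nw}
N_w^+=x\,u(\C^{\nu\setminus\lambda})\,x^{-1}.
\end{equation}
Indeed, the position $(x(a),x(b))$ is free in $N_w^+$ when $x(a)<x(b)$ and
$v^{-1}(a)<v^{-1}(b)$. Since $x$ and $v^{-1}$ have no common inversion, these
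inequalities force $a<b$. So they say that $(a,b)\in\nu\setminus\lambda$.

The points of $C^v$ are the flags $Bu(Z+Z')v$ with $Z\in\C^\lambda$ and
$Z'\in\C^{\nu\setminus\lambda}$. Such a flag lies in $C_w$ if and only if
$u(Z+Z')v\in BN_w^-w$, that is,
\begin{equation}\label{eq:condition}
\big(u(Z)x^{-1}\big)\big(xu(Z')x^{-1}\big)\in BN_w^- .
\end{equation}
The second factor lies in $N$. So \eqref{eq:condition} forces $Z\in U_\lambda$,
by Lemma~\ref{lem:minors}. Given $Z\in U_\lambda$, write $u(Z)x^{-1}=gh^-h^+$
with $g\in B$ and $h^\pm\in N_w^\pm$. These factors are unique and depend
regularly on $Z$. By \eqref{eq:Nw} and uniqueness, \eqref{eq:condition} holds if
and only if $xu(Z')x^{-1}=(h^+)^{-1}$. This equation has exactly one solution
$Z'=\varphi(Z)$, and $\varphi$ is regular.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Skew Schubert varieties}

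\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Sending $Z$ to the row span of $[\,\Id\mid Z\,]v$ is one of the standard affine
charts of $Gr_{k,n}$. By Proposition~\ref{prop:chart}, $\pi_k(\R_{v,w})$ is the
graph of $\varphi$ in this chart. We thus get an isomorphism from
$\C^\times\times U_\lambda$ to $\widehat{\pi_k(\R_{v,w})}$, sending $(t,Z)$ to $t$
times the wedge of the rows of $[\,\Id\mid Z+\varphi(Z)\,]v$. It identifies the
coordinate ring with $\OO_\lambda[D_\lambda^{-1}]$.

Let $J$ be a label of $G$. Since $\supp J\subseteq\lambda$, the corresponding minor
does not involve $\varphi(Z)$. Hence $\Delta_{v^{-1}(J)}=\varepsilon_JP_J$, where
$\varepsilon_J$ is $-1$ raised to the number of pairs in $J$ that $v^{-1}$ inverts.
The pairs in $J$ that are not inverted are the boxes $(a,b)\in\nu$ with
$a,b\in J$. Put $m=|J\setminus[k]|$, and let $h_b$ be the number of boxes of $\nu$
with second coordinate $b$. For $b\in J\setminus[k]$, exactly $m$ of these $h_b$
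boxes have $a\notin J$, because $\supp J\subseteq\nu$. As $m^2\equiv m\pmod 2$, we
find
\[
\varepsilon_J=(-1)^{\binom k2}\prod_{b\in J\setminus[k]}(-1)^{h_b-m}
=(-1)^{\binom k2}\prod_{b\in J\setminus[k]}(-1)^{h_b-1}.
\]
So the automorphism $t\mapsto(-1)^{\binom k2}t$, $z_{ab}\mapsto(-1)^{h_b-1}z_{ab}$
of $\OO_\lambda$ carries $\Sigma^P_G$ to $\Sigma_{v^{-1}(G)}$. It fixes $D_\lambda$
up to sign. By Theorem~\ref{thm:polynomial}, $\Sigma_{v^{-1}(G)}$ is a seed, and
\begin{equation}\label{eq:final}
\A^+(\Sigma_{v^{-1}(G)})[t^{-1}]=\OO_\lambda,\qquad
\A(\Sigma_{v^{-1}(G)})=\OO_\lambda[D_\lambda^{-1}].
\end{equation}
The second equality is the theorem.
\end{proof}

\subsection{Schubert varieties}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x=x_\lambda$ and $v=x^{-1}w_0$. Then $v\in W^K_{\max}$, and $w_0=xv$ is
length-additive. On the border of $\lambda$, the vertical step in row $k+1-a$ has
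number $n+1-x(a)$, and the horizontal step in column $b-k$ has number $n+1-x(b)$.
Therefore
\[
I_\lambda=v^{-1}[k],\qquad \psw=w_0xw_0=v^{-1}w_0 .
\]
Let $G'$ be the mirror image of $G$, with each boundary vertex $i$ renamed
$w_0(i)$ so that the numbering is clockwise again. Reflecting a path exchanges left
and right, and so does reversing it. Thus each trip $i\to\psw(i)$ of $G$ gives a
trip $w_0\psw(i)\to w_0(i)$ of $G'$ with the same faces on its left. The trip
permutation of $G'$ is $w_0(\psw)^{-1}w_0=x^{-1}$, and its white lollipops are
those in $[k]$. So $G'$ is a $\lambda$-graph.

Since $v^{-1}(w_0(i))=\psw(i)$, applying $v^{-1}$ to the labels of $G'$ gives the
labels of $G$. Hence $\Sigma_G$ is $\Sigma_{v^{-1}(G')}$ with all arrows reversed,
and Theorem~\ref{thm:main2} gives the first assertion. Finally $\nu=\lambda$, so
$\C[\widehat{\Omega_\lambda}]=\OO_\lambda$ by Proposition~\ref{prop:chart}. As
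$\Delta_{I_\lambda}=\pm t$, the second assertion is the first equality in
\eqref{eq:final}.
\end{proof}

\subsection{Closed Schubert varieties}

The two theorems are now proved. We end by justifying the last sentence of
Remark~\ref{rem:closed}. The rectangular case below is Scott's theorem
\cite{Scott}, which we recover along the way.

\begin{proposition}\label{prop:closed}
In Theorem~\ref{thm:main}, the algebra $\A^+(\Sigma_G)$ is the homogeneous
coordinate ring of $X_\lambda$ if and only if $\lambda$ is a \textup{(}possibly
empty\textup{)} rectangle.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is not a rectangle. Let $(a,k+1)$ and $(k,b)$ be the last
boxes of its first column and first row, so that $(a,b)\notin\lambda$. Choose $J$
with $\supp J=\{a,k\}\times\{k+1,b\}$. In the coordinates above, $z_{ab}$ vanishes
on $\Omega_\lambda$, so
\[
\Delta_{v^{-1}(J)}=\pm t\,z_{a,k+1}z_{k,b}
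=\pm P_{J_{a,k+1}}P_{J_{k,b}}/P_{[k]} .
\]
This Laurent monomial in the seed of $G_\lambda$ has a frozen variable in its
denominator. By Theorem~\ref{thm:laurent} it does not lie in $\A^+(\Sigma_G)$.

The empty diagram is trivial. For any other rectangle we delete the lollipops and
assume that $X_\lambda=Gr_{k,n}$. Then $\psw=x_\lambda^{-1}$, so $G$ and its
rotations are $\lambda$-graphs. Every $k$-element set is a label of some
$\lambda$-graph. Indeed, after a rotation it omits $n$, and then
Lemma~\ref{lem:extend}(2) reduces the claim to $Gr_{k,n-1}$; the case $n=k$ is
trivial. So $\A^+(\Sigma_G)$ contains the homogeneous coordinate ring $R$.
Conversely, $\A^+(\Sigma_G)\subseteq R[\Delta_{[k]}^{-1}]$ by
Theorem~\ref{thm:main}. The cyclic shift of indices is an automorphism of $R$ that
permutes the seeds of $\lambda$-graphs, so also
$\A^+(\Sigma_G)\subseteq R[\Delta_{[2,k+1]}^{-1}]$. It is classical that $R$ is a
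unique factorization domain, and distinct Pl\"ucker coordinates are coprime in it
because they have degree one. Hence $\A^+(\Sigma_G)\subseteq R$.
\end{proof}

\end{document}
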